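\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\AVG}{\operatorname{AVG}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Localized Decomposition for Constraint Satisfaction Above Average\\
on Trees and Other Exchangeable Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
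\maketitle

\begin{abstract}
For many constraint satisfaction problems (CSPs), a random solution gives the best approximation ratio that can be expected in polynomial time. It is then natural to ask whether one can decide efficiently if some solution exceeds the random average by an additive amount $k$. This \textit{above-average problem} is known to be fixed-parameter tractable when the solutions are assignments to a finite alphabet, linear orders, or real vectors subject to linear inequalities. To our knowledge it has remained open for \textit{phylogenetic CSPs}, whose solutions are trees, and for general CSPs on infinite domains.

This article solves the problem for every domain on which the random solution is exchangeable. For constraints of bounded arity with finitely many integer values, a deterministic linear-time algorithm either certifies that the average can be exceeded by $k$, or returns an equivalent instance with $O(k)$ variables and $O(k^{2})$ constraints. The proof rests on a decomposition of the objective into components indexed by small sets of variables, computed without reference to any probability. It follows that every phylogenetic CSP is fixed-parameter tractable above the average of any exchangeable random tree of full support, and we show that this support condition is necessary unless $\mathrm{P}=\mathrm{NP}$. In particular, whether a tree satisfies $m/3+k$ of $m$ given triplets or quartets can be decided in time $2^{O(k)}+O(m)$, which is optimal under the Exponential Time Hypothesis.
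\end{abstract}

\section{Introduction}

Many optimization problems ask for a global structure that agrees with as many local observations as possible. One looks for a truth assignment given clauses, a ranking given comparisons, an evolutionary tree given small subtrees, or a Euclidean embedding given comparisons of distances. In each case one can ignore the input and return a random solution. This is often the best that efficient algorithms can do: the random assignment gives the optimal approximation ratio for Max-E3-SAT unless $\mathrm{P}=\mathrm{NP}$ \citep{Hastad01}, and for all ordering CSPs under the Unique Games Conjecture \citep{GHMRC11}.

Additive improvements behave differently. Following \citet{MR99} and \citet{MRS09}, one asks whether the optimum exceeds the average by at least $k$, and treats $k$ as a parameter. \citet{AGKSY11} showed that this problem is fixed-parameter tractable for Boolean CSPs of bounded arity, and kernels with a linear number of variables were obtained by \citet{KW11} and \citet{CFG14}. For ordering CSPs, \citet{GIMY12} treated arity three and conjectured tractability for all arities. \citet{MMZ15} proved the conjecture with a kernel on $O(k^{2})$ variables, and extended it to constraints defined by linear inequalities \citep[see][for a survey of the earlier work]{GY12}.

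Trees form a third classical family of solutions. The reconstruction of a tree from rooted triplets \citep{ASSU81,BGJ10} or from quartets \citep{Steel92} is a basic task in phylogenetics and hierarchical clustering. A random tree satisfies one third of the constraints. \citet{CM23} proved that this ratio is optimal under the Unique Games Conjecture, and that for every phylogenetic CSP the optimal ratio is that of a possibly biased random tree. We are not aware of any above-average algorithm for these problems. The same is true of most other infinite domains studied in constraint satisfaction \citep{Bodirsky21}, such as partial orders or point configurations.

\subsection{Our contributions}

We show that exchangeability of the random solution is the only property needed.
\begin{enumerate}
\item We introduce the \textit{anchor decomposition} of an instance, which has one component for each small set of variables. If the optimum exceeds the average by $g$, then only $O(1+g^{2})$ components are nonzero and together they involve $O(g)$ variables (Theorem~\ref{th:main}).
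\item We deduce that every CSP with an exchangeable random solution has a kernel above average with $O(k)$ variables and $O(k^{2})$ constraints, computable in linear time (Theorem~\ref{th:kernel}).
\item We settle the phylogenetic case. All such CSPs are fixed-parameter tractable above the average of a random tree of full support (Corollary~\ref{cor:trees}), and some are NP-hard already for $k=1$ above the average of any other exchangeable random tree (Proposition~\ref{prop:support}). For triplets and quartets we determine the optimal form of the dependence on $k$ (Corollary~\ref{cor:triplets} and Proposition~\ref{prop:eth}).
\item We show that when each variable occurs in at most $b$ constraints, an $\Omega(1/b)$ fraction of the optimal advantage over the average can be obtained in polynomial time, on any probability space that can be sampled (Corollary~\ref{cor:bounded}).
\end{enumerate}

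\subsection{Related work}

The closest work is that of \citet{MMZ15}, who apply the decomposition of \citet{Hoeffding48} and \citet{ES81} on a product space. Their general theorem requires the components to lie in a suitable lattice of functions. It allows certain real-valued payoffs, which we do not treat. It might be made to apply to particular random trees, but its conclusion is a quadratic number of variables. Our theorem needs neither a lattice nor a product space. For ordering and linear-inequality CSPs it lowers their quadratic bound to a linear one.

Several of our ingredients are known. The inclusion--exclusion formula that defines the components is that of Hoeffding. Replacing conditional expectations by evaluations at a reference point gives the anchored decompositions of numerical analysis \citep[see][]{KSWW10}. In our setting two variables may not share a point, and we average over a fixed number of random reference points instead. Choosing at random between two copies of each variable is a standard device for $U$-statistics \citep[see][]{PG99}. On the Boolean cube we use a weak form of the linear bound of \citet{KW11} and \citet{CFG14}, and the fourth-moment argument of \citet{AGKSY11}. The new points are the decomposition itself and the fact that each of its nonzero components is visible on a random cube (Lemma~\ref{lem:detect}).

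For bounded occurrence, \citet{Hastad00} obtained an $\Omega(1/b)$ fraction of the advantage on finite domains. For ordering CSPs of arity $r$, \citet{Makarychev13} obtained a fraction $\Omega(b^{-r-O(1)})$, answering a question of Guruswami and Zhou.

\subsection{Outline of the paper}

\begin{itemize}
\item Section~\ref{sec:setting} defines exchangeable models and the above-average problem.
\item Section~\ref{sec:decomposition} defines the anchor decomposition and states its main properties.
\item Section~\ref{sec:kernel} derives the kernel and its applications from these properties.
\item Section~\ref{sec:proofs} proves the properties. A lemma on the Boolean cube is left to the Appendix.
\item Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:discussion} lists what remains open.
\end{itemize}

\section{Setting for constraint satisfaction above average}
\label{sec:setting}

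We fix an integer $r\geq 1$ and a finite set $\Gamma$ of symbols. Each symbol has an arity between $1$ and $r$ and a finite set of integer values. Implicit constants depend only on $\Gamma$ and on the model defined below. Running times count arithmetic operations.

\subsection{Exchangeable models}

A \textit{structure} $\sigma$ on a finite set $S$ gives a value $P^{\sigma}(a)$ to each symbol $P\in\Gamma$ and each tuple $a$ of distinct elements of $S$ of the right length. An injection $S\to S'$ pulls back any structure on $S'$ to a structure on $S$.

\begin{definition}[Exchangeable model]
An exchangeable model $\mu$ assigns to each finite set $S$ a probability distribution $\mu_{S}$ on the structures on $S$, in such a way that every injection $S\to S'$ pulls back $\mu_{S'}$ to $\mu_{S}$. The structures of positive probability are called \textit{admissible}, and $\K(S)$ denotes their set.
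\end{definition}

Restrictions and relabelings of admissible structures are admissible, and an admissible structure on $S$ has an admissible extension to any finite superset of $S$. We denote by $\theta>0$ the smallest probability of an admissible structure on at most $3r$ points.

\begin{example}[Product models]
Let $(\Omega,\nu)$ be a probability space and let each symbol be a measurable function of its arguments in $\Omega$. Giving independent $\nu$-distributed values to the elements of $S$ defines an exchangeable model, which we call a \textit{product model}. Finite alphabets, and linear orders with $\Omega=[0,1]$, are of this kind.
\end{example}

\begin{example}[Random trees]
\label{ex:trees}
By a \textit{tree} on $S$ we mean a rooted binary tree with ordered children whose leaves are labeled bijectively by $S$. It induces a tree on every nonempty subset of $S$. A symbol is \textit{phylogenetic} if it is a function of the tree induced on its arguments. This covers unordered and unrooted trees as well. Two basic symbols are
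\begin{itemize}
\item the \textit{triplet} $ab|c$, equal to $1$ if the last common ancestor of $a$ and $b$ lies strictly below that of $a$ and $c$, and to $0$ otherwise;
\item the \textit{quartet} $ab|cd$, equal to $1$ if the path from $a$ to $b$ is disjoint from the path from $c$ to $d$, and to $0$ otherwise.
\end{itemize}
An \textit{exchangeable random tree} is a family of distributions on trees that is consistent under relabeling and restriction. It has \textit{full support} if every tree has positive probability. The uniform tree is an example, since each tree with $s$ leaves has $2(2s-1)$ extensions by a given new leaf. Another is the \textit{coin-tossing tree}, in which the leaves are split recursively by independent fair coins. It is a product model with $\Omega=\{0,1\}^{\mathbb{N}}$. Biased examples are obtained by sending the leaves independently to the tips of a fixed tree and then tossing coins below each tip.
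\end{example}

\subsection{The above-average problem}

A \textit{constraint} on a finite set $V$ of variables is an expression $P(a)$, where $a$ is a tuple of distinct variables. The set of these variables is its \textit{scope}. Constraints with repeated variables can be represented by symbols of smaller arity. An \textit{instance} is a formal sum
\[
f=\sum_{i=1}^{m}w_{i}\,P_{i}(a_{i}),\qquad w_{i}\in\mathbb{Z}.
\]
We assume that every variable occurs in some constraint, and we also use formal sums with rational coefficients. A formal sum defines a function on $\K(V)$, and we set
\[
\OPT(f)=\max_{\sigma\in\K(V)}f(\sigma),\qquad \AVG(f)=\E_{\sigma\sim\mu_{V}}f(\sigma),\qquad \gap(f)=\OPT(f)-\AVG(f).
\]
We write $h\equiv h'$ if two formal sums agree on all admissible structures. We denote by $\Vert h\Vert$ the maximum of $|h|$ over these structures, and by $\osc(h)$ the difference between the maximum and the minimum of $h$. None of these notions changes when unused variables are added.

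\begin{definition}[Above-average problem]
Given an instance $f$ and an integer $k\geq1$, decide whether $\gap(f)\geq k$.
\end{definition}

\subsection{Limits of existing approaches}

The usual strategy is to prove that an instance that depends on many variables has a large gap. The first difficulty is that a variable may occur in an instance without influencing it.

\begin{example}
On linear orders one has $[a<b<c]-[c<b<a]-[b<c]\equiv[a<b]-1$, where brackets denote indicators. The variable $c$ disappears through a cancellation between different scopes.
\end{example}

On a product space, the Efron--Stein decomposition detects such cancellations. The second difficulty is that its components involve probabilities, so that a nonzero component need not be bounded away from zero.

\begin{example}
Let $x_{u},x_{v}$ be independent bits with irrational mean $p$. The Efron--Stein component of $w_{1}x_{v}+w_{2}x_{u}x_{v}$ on $\{v\}$ is $(w_{1}+w_{2}p)(x_{v}-p)$. It can be nonzero and arbitrarily small with integer weights.
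\end{example}

Finally, a general exchangeable model does not come with independent coordinates. The decomposition of the next section avoids these difficulties by giving up orthogonality.

\section{The anchor decomposition}
\label{sec:decomposition}

\subsection{Definitions}

Let $W$ be a set disjoint from $V$ with $|W|\geq r$, and let $C\subset V$. Given a constraint with scope $S$, keep its variables in $C$, rename the others by an injection $S\setminus C\to W$, and take the formal average over all such injections. This extends linearly to an operator $A_{C}^{W}$, which maps formal sums on $V$ to formal sums on $C\cup W$.

\begin{definition}[Components]
For $B\subset V$ set
\begin{equation}
\label{eq:component}
f_{B}^{W}=\sum_{C\subset B}(-1)^{|B\setminus C|}A_{C}^{W}f.
\end{equation}
Fix a set $U$ of exactly $r$ new variables, called the \textit{anchors}. The \textit{component} of $f$ on $B$ is $f_{B}=f_{B}^{U}$. The set $B$ is \textit{active} if $f_{B}\not\equiv0$. The union $R$ of the active sets is the \textit{core} of $f$.
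\end{definition}

\begin{example}
Take linear orders, $r=2$, $U=\{p,q\}$ and $f=[a<b]$. Then $f_{\emptyset}\equiv1/2$ and
\[
f_{\{a\}}\equiv\tfrac12\big([a<p]+[a<q]-1\big),\qquad f_{\{b\}}\equiv\tfrac12\big([p<b]+[q<b]-1\big),
\]
and $f_{\{a,b\}}$ is the remainder. Adding the constraint $[b<a]$ cancels all three components on nonempty sets, so the core becomes empty.
\end{example}

\subsection{Main properties}

The first properties are algebraic.

\begin{proposition}[Localization]
\label{prop:local}
Let $f$ be an instance with $m$ constraints.
\begin{enumerate}
\item A constraint contributes to $f_{B}^{W}$ only if its scope contains $B$. In particular, active sets have at most $r$ elements.
\item One has
\begin{equation}
\label{eq:decomposition}
f\equiv\sum_{B\text{ active}}f_{B}\equiv A_{R}^{U}f.
\end{equation}
\item Each $r!\,f_{B}$ is an integer combination of constraints on $B\cup U$. The active sets and their components can be computed in time $O(m)$.
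\end{enumerate}
\end{proposition}

\begin{proof}
If $v\in B$ lies outside the scope of a constraint, the contributions of $C$ and $C\cup\{v\}$ to \eqref{eq:component} cancel. This proves 1. M\"obius inversion gives $\sum_{B\subset C}f_{B}=A_{C}^{U}f$ for every $C\subset V$. Taking $C=V$ and $C=R$ proves 2, since $A_{V}^{U}f=f$. For 3, the number of injections of a set into $U$ divides $r!$ whenever that set has at most $r$ elements. Each constraint contributes to at most $2^{r}$ components. A component is stored as its table of values on $\K(B\cup U)$, which has bounded size, and the contributions are grouped by radix sort.
\end{proof}

The strength of the decomposition is that its size is controlled by the gap. The following theorem is proved in Section~\ref{sec:proofs}.

\begin{theorem}[Size of the decomposition]
\label{th:main}
Let $\mu$ be an exchangeable model and set $c=\theta\,2^{-r(r+3)/2}$. There is a constant $K$ such that every instance $f$, with $g=\gap(f)$, satisfies the following.
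\begin{enumerate}
\item $g\geq c\,|R|$. Moreover, given one sample of $\mu$ on $2|V|$ points, a randomized polynomial-time algorithm returns an admissible structure on $V$ of expected value at least $\AVG(f)+c\,|R|$.
\item There are at most $Kg^{2}$ nonempty active sets.
\item $\osc(f_{\emptyset})+\sum_{B\neq\emptyset}\Vert f_{B}\Vert\leq K(g+g^{3})$.
\end{enumerate}
\end{theorem}

The exponents in 1 and 2 cannot be lowered in general. An instance made of $m$ disjoint triplets has gap $2m/3$ and all $3m$ variables in its core. Max-Cut on the complete graph with $n$ vertices has gap at most $n/4$, and all pairs are active.

\section{Kernelization above average}
\label{sec:kernel}

\subsection{The general kernel}

\begin{theorem}[Linear kernel]
\label{th:kernel}
For every exchangeable model there are an integer $D\geq1$ and a deterministic algorithm with the following behavior. Given an instance $f$ with $m$ constraints and an integer $k\geq1$, it runs in time $O(m)$ and either correctly reports that $\gap(f)\geq k$, or returns an instance $f^{\ast}$ on the same symbols such that
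\[
\gap(f^{\ast})=D\,\gap(f).
\]
The instance $f^{\ast}$ has $O(k)$ variables, $O(k^{2})$ constraints and total absolute weight $O(k^{3})$.
\end{theorem}

\begin{proof}
Compute the components. If $|R|>k/c$, or if there are more than $Kk^{2}$ nonempty active sets, or if the sum in Property 3 of Theorem~\ref{th:main} exceeds $2Kk^{3}$, then $\gap(f)\geq k$ by that theorem.

Otherwise we rewrite each active component with few constraints. For each value of $|B|\leq r$, fix once and for all a set of constraints on $B\cup U$ that is a basis of the span of all such constraints, viewed as functions on $\K(B\cup U)$ modulo constants. Let $D_{0}$ be a common denominator for the coordinates of all constraints in these bases, and let $D=r!\,D_{0}$. By Proposition~\ref{prop:local}, $Df_{B}$ equals, up to a constant, an integer combination $f_{B}^{\ast}$ of $O(1)$ basis constraints. Since $\osc$ is a norm on the finite-dimensional quotient by constants, the weights of $f_{B}^{\ast}$ are $O(\osc(f_{B}))$.

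Return $f^{\ast}=\sum_{B\text{ active}}f_{B}^{\ast}$. Its variables lie in $R\cup U$, and it has the stated size. By \eqref{eq:decomposition} it differs from $Df$ by a constant, so its gap is $D\gap(f)$.
\end{proof}

\begin{remark}
The kernel takes $O(k^{2}\log(2k))$ bits, but it may have negative weights. If nonnegative weights must be preserved, one can return $r!\,A_{R}^{U}f$ instead. This instance also has $O(k)$ variables, and its gap is $r!\gap(f)$.
\end{remark}

\begin{corollary}[Fixed-parameter tractability]
\label{cor:fpt}
Suppose that admissibility is decidable and that the mean of each symbol is a computable real number. Then the above-average problem can be solved in time $\varphi(k)+O(m)$ for a computable function $\varphi$.
\end{corollary}

\begin{proof}
Compute $\OPT(f^{\ast})$ by enumeration. The number $\OPT(f^{\ast})-\AVG(f^{\ast})-Dk$ is an integer combination of $1$ and the means of the symbols. It can be tested for zero using a fixed basis of the rational linear relations among these numbers. If it is nonzero, its sign is found by approximation.
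\end{proof}

\subsection{Phylogenetic constraints}

For a random tree of full support, the admissible structures are exactly those defined by trees, so $\OPT$ is the maximum over all trees.

\begin{corollary}[Phylogenetic CSPs]
\label{cor:trees}
Fix a finite set of phylogenetic symbols and an exchangeable random tree of full support. The above-average problem has a kernel with $O(k)$ leaves and $O(k^{2})$ constraints. If the means of the symbols are rational, as for the uniform tree, it can be solved in time $2^{O(k\log(2k))}+O(m)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:kernel} and enumerate the trees on the $N=O(k)$ remaining leaves. There are at most $4^{N}N!$ of them.
\end{proof}

By symmetry, a triplet or a quartet has mean $1/3$ under every exchangeable random tree.

\begin{corollary}[Triplets and quartets]
\label{cor:triplets}
Given $m$ triplets or $m$ quartets, one can decide in time $2^{O(k)}+O(m)$ whether some tree satisfies at least $m/3+k$ of them. The same holds with integer weights.
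\end{corollary}

\begin{proof}
It suffices to optimize a weighted instance on a set $V$ of $N=O(k)$ leaves in time $3^{N}N^{O(1)}$. We recall the dynamic programs of \citet{Wu04} and \citet{BCGOP98}, which allow weights of either sign. Both have the form
\[
\beta(S)=\max_{S=S_{1}\sqcup S_{2}}\big(\beta(S_{1})+\beta(S_{2})+t(S_{1},S_{2})\big),
\]
with $S_{1},S_{2}$ nonempty and $\beta=0$ on singletons.

For triplets, $t(S_{1},S_{2})$ is the weight of the triplets $ab|c$ with $a,b$ in one part and $c$ in the other, and the optimum is $\beta(V)$.

For quartets, consider the three parts $S_{1}$, $S_{2}$ and $V\setminus S$. Let $t(S_{1},S_{2})$ be the weight of the quartets with one pair inside a part and the other pair split between the two other parts. In an unrooted binary tree, a satisfied quartet is counted in this way at exactly two internal nodes, and a violated one at none. Rooting at a leaf $z$ shows that the optimum is $\beta(V\setminus\{z\})/2$.
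\end{proof}

\subsection{Other domains}

\noindent{\bf Point configurations.} Give the variables independent standard Gaussian values in $\mathbb{R}^{d}$, and let the symbols be indicators of semialgebraic sets defined over $\mathbb{Q}$. A structure is admissible if and only if the set of configurations realizing it has nonempty interior, which is decidable by Tarski's theorem. The means are computable, so Corollary~\ref{cor:fpt} applies. For instance, for fixed $d$ it is fixed-parameter tractable to decide whether some embedding in $\mathbb{R}^{d}$ satisfies $m/2+k$ of $m$ constraints $\Vert x_{a}-x_{b}\Vert<\Vert x_{a}-x_{c}\Vert$. Since these inequalities are strict, restricting to generic embeddings does not change the optimum.

\medskip
\noindent{\bf Homogeneous structures.} Let $\mathcal{C}$ be a Fra\"iss\'e class with strong amalgamation in a finite relational signature. \citet{AFP16} proved that there is a permutation-invariant probability measure concentrated on the copies of its Fra\"iss\'e limit with domain $\mathbb{N}$. By countable additivity and invariance, the finite marginals of such a measure have support exactly $\mathcal{C}$. Theorem~\ref{th:kernel} therefore gives a linear kernel for maximization over $\mathcal{C}$, above the average of any such measure. This covers partial orders, orders with ties, partitions, tournaments and triangle-free graphs.

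\subsection{Bounded occurrence}

\begin{corollary}[Bounded occurrence]
\label{cor:bounded}
Consider a product model that can be sampled and evaluated in expected polynomial time, and let $L\geq1$ bound the absolute values of the symbols. Suppose that $f$ has unit weights and that each variable occurs in at most $b$ constraints. Then a randomized algorithm finds, in expected polynomial time, a solution of expected value at least
\[
\AVG(f)+\frac{c}{2Lb}\gap(f).
\]
This applies to all phylogenetic CSPs, with the coin-tossing tree as the random solution.
\end{corollary}

\begin{proof}
Let $(\xi_{v})_{v\in V\cup U}$ be the independent values. Conditioning the identity $f\equiv A_{R}^{U}f$ on $\xi_{V}$ shows that $f$ is almost surely a function of $\xi_{R}$. Hence $f=\E[f\mid\xi_{R}]$. In this conditional expectation, a constraint that avoids $R$ is replaced by its mean. At most $b|R|$ constraints meet $R$, and each differs from its mean by at most $2L$. Thus $\gap(f)\leq2Lb|R|$, and Property 1 of Theorem~\ref{th:main} gives the result.
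\end{proof}

\section{The proof of the main properties}
\label{sec:proofs}

We give each variable two copies and draw a random structure on all the copies. Choosing one copy of each variable then turns the instance into a polynomial on the Boolean cube. The main step is to show that this polynomial detects the maximal active sets.

\subsection{Detecting a component}

Let $V'=\{v':v\in V\}$ be a set of new variables. For a formal sum $h$ on $V\cup U$ and $S\subset V$, let $h[S]$ be obtained by renaming each $v\in S$ as $v'$. For $B\subset V$ set
\[
\Delta_{B}h=\sum_{S\subset B}(-1)^{|S|}h[S].
\]
If some $v\in B$ does not occur in $h$, then $\Delta_{B}h=0$.

\begin{lemma}[Detection]
\label{lem:detect}
Let $f$ be a formal sum with rational coefficients and let $|B|\leq r$. If $\Delta_{B}f_{B}\equiv0$, then $f_{B}\equiv0$.
\end{lemma}

The proof uses the theorem of \citet{Gottlieb66}: for $0\leq s\leq t\leq N-s$, the inclusion matrix between the $s$-subsets and the $t$-subsets of an $N$-set has rank $\binom{N}{s}$ over $\mathbb{Q}$.

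\begin{proof}
By Proposition~\ref{prop:local} we may assume that the scope of every constraint of $f$ contains $B$. For $C\subsetneq B$, some variable of $B$ is missing from $A_{C}^{U}f$. The hypothesis therefore reads
\begin{equation}
\label{eq:hyp}
\sum_{S\subset B}(-1)^{|S|}(A_{B}^{U}f)[S]\equiv0.
\end{equation}

We first show that $f_{B}^{W}\equiv0$ when $|W|=2r$. Choose a uniform injection $j$ of $B'\cup U$ into $W$, where $B'=\{v':v\in B\}$, and rename the variables of \eqref{eq:hyp} by $j$. The resulting sum still vanishes on admissible structures, and so does its average over $j$. Consider a constraint with scope $T\supset B$ and the term of index $S$. The variables of $B\setminus S$ are kept. Those of $S$ are sent bijectively to their copies in $B'$, those of $T\setminus B$ are sent injectively to $U$, and then $j$ is applied. The composite is a uniform injection of $T\setminus(B\setminus S)$ into $W$. The average of the term is thus $A_{B\setminus S}^{W}f$, and the average of \eqref{eq:hyp} is
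\[
\sum_{S\subset B}(-1)^{|S|}A_{B\setminus S}^{W}f=f_{B}^{W}\equiv0.
\]

We now reduce the number of anchors from $2r$ to $r$. A uniform injection into a uniform $r$-subset of $W$ is a uniform injection into $W$. Hence
\begin{equation}
\label{eq:average}
f_{B}^{W}=\binom{2r}{r}^{-1}\sum_{X\subset W,\ |X|=r}f_{B}^{X}.
\end{equation}
Let $Z\supset U$ be a set of size $3r$ disjoint from $V$. Take any $\sigma\in\K(B\cup U)$ and extend it to $\tilde\sigma\in\K(B\cup Z)$. For each $r$-subset $X$ of $Z$ put $\psi(X)=f_{B}^{X}(\tilde\sigma)$. By the first step and \eqref{eq:average}, the sum of $\psi$ over the $r$-subsets of any $2r$-subset of $Z$ is zero. Gottlieb's theorem with $(s,t,N)=(r,2r,3r)$ gives $\psi=0$. In particular $f_{B}(\sigma)=\psi(U)=0$.
\end{proof}

As $f$ ranges over all formal sums, the functions $f_{B}$ form a finite-dimensional rational vector space that depends, up to relabeling, only on $|B|$. Lemma~\ref{lem:detect} says that $\Delta_{B}$ is injective on this space, hence also on its real span. So there is a constant $\kappa$ such that
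\begin{equation}
\label{eq:kappa}
\Vert f_{B}\Vert\leq\kappa\,\Vert\Delta_{B}f_{B}\Vert\qquad\text{for all }f\text{ and }B.
\end{equation}

\subsection{The random cube}

For $G:\{-1,1\}^{V}\to\mathbb{R}$ write $G=\sum_{B}\widehat{G}(B)\chi_{B}$ with $\chi_{B}(x)=\prod_{v\in B}x_{v}$. We need two facts on such polynomials, whose proofs are given in the Appendix.

\begin{lemma}[Polynomials on the cube]
\label{lem:cube}
Let $G$ have degree at most $d$.
\begin{enumerate}
\item Suppose that $G$ has integer coefficients and depends on $N$ coordinates. Then a randomized algorithm, polynomial in $|V|$ and the number of monomials, returns a point $x$ with $\E\,G(x)\geq\widehat{G}(\emptyset)+2^{-d(d+1)/2}N$.
\item One has $\max G\geq\widehat{G}(\emptyset)+\sqrt{\Var G}/(2\cdot3^{d})$, where the variance is taken under the uniform measure.
\end{enumerate}
\end{lemma}

Let $f$ be an instance and let $Y$ be a random structure on $V\cup V'\cup U$ drawn from $\mu$. For $x\in\{-1,1\}^{V}$ let $S(x)=\{v:x_{v}=-1\}$, and define
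\[
F_{Y}(x)=f[S(x)](Y).
\]
This is the value of $f$ on the structure that $Y$ induces on the chosen copies. It does not involve the anchors. For each fixed $x$ that structure has law $\mu_{V}$, so
\begin{equation}
\label{eq:mean}
\max F_{Y}\leq\OPT(f)\qquad\text{and}\qquad\E\,\widehat{F_{Y}}(\emptyset)=\AVG(f).
\end{equation}
Each constraint contributes to $F_{Y}$ an integer-valued function of at most $r$ coordinates. Hence $2^{r}F_{Y}$ has degree at most $r$ and integer coefficients.

Relabeling \eqref{eq:decomposition} gives $F_{Y}=\sum_{C\text{ active}}G_{C}$, where $G_{C}(x)=f_{C}[S(x)](Y)$. The function $G_{C}$ depends only on the coordinates in $C$ and is bounded by $\Vert f_{C}\Vert$. Its coefficient on $C$ is $2^{-|C|}\Delta_{C}f_{C}(Y)$. For every active $B$ we obtain
\begin{equation}
\label{eq:coefficient}
\widehat{F_{Y}}(B)=2^{-|B|}\Delta_{B}f_{B}(Y)+\sum_{C\supsetneq B,\ C\text{ active}}\widehat{G_{C}}(B).
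\end{equation}

\begin{lemma}[Maximal sets survive]
\label{lem:survive}
If $B$ is an active set that is maximal for inclusion, then $|\widehat{F_{Y}}(B)|\geq2^{-r}$ with probability at least $\theta$.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:coefficient} is empty. By Lemma~\ref{lem:detect}, $\Delta_{B}f_{B}$ is nonzero on some admissible structure on $B\cup B'\cup U$. This set has at most $3r$ points, so $Y$ induces that structure with probability at least $\theta$. A nonzero coefficient of $F_{Y}$ has absolute value at least $2^{-r}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of Property 1]
Let $N(Y)$ be the number of coordinates on which $F_{Y}$ depends. Every $v\in R$ lies in a maximal active set, so Lemma~\ref{lem:survive} gives $\E N(Y)\geq\theta|R|$. Apply the first part of Lemma~\ref{lem:cube} to $2^{r}F_{Y}$, and return the structure induced on the chosen copies. By \eqref{eq:mean} its expected value is at least
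\[
\AVG(f)+2^{-r}\,2^{-r(r+1)/2}\,\theta\,|R|=\AVG(f)+c\,|R|.
\]
The structure is admissible, so $g\geq c|R|$.
\end{proof}

\begin{proof}[Proof of Property 2]
Let $M$ be the number of nonempty maximal active sets. We may assume $M\geq1$. Let $M(Y)\leq M$ be the number of these sets on which $\widehat{F_{Y}}$ is nonzero. Then $\Var F_{Y}\geq4^{-r}M(Y)$, and Lemma~\ref{lem:survive} gives
\[
\E\sqrt{M(Y)}\geq\frac{\E M(Y)}{\sqrt{M}}\geq\theta\sqrt{M}.
\]
By \eqref{eq:mean} and the second part of Lemma~\ref{lem:cube}, $g\geq\theta\sqrt{M}/(2\cdot6^{r})$. The number of nonempty active sets is at most $2^{r}M=O(g^{2})$.
\end{proof}

\begin{proof}[Proof of Property 3]
Since $f-\AVG(f)$ has mean zero and is at most $g$, one has $\E|f-\AVG(f)|\leq2g$. For $B\neq\emptyset$, the coefficient $\widehat{F_{Y}}(B)$ is the average over $x$ of $(F_{Y}(x)-\AVG(f))\chi_{B}(x)$. Hence $\E|\widehat{F_{Y}}(B)|\leq2g$.

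A function $h$ of the structure on at most $3r$ points satisfies $\E|h|\geq\theta\Vert h\Vert$. Combining this with \eqref{eq:coefficient} and \eqref{eq:kappa}, we get for each nonempty active $B$
\[
\Vert f_{B}\Vert\leq\frac{2^{r}\kappa}{\theta}\Big(2g+\sum_{C\supsetneq B}\Vert f_{C}\Vert\Big).
\]
Let $a_{j}=\sum_{|B|\geq j}\Vert f_{B}\Vert$, so that $a_{r+1}=0$. Sum the last inequality over the active sets of size $j\geq1$. There are $O(g^{2})$ of them by Property 2, and each $C$ contains at most $2^{r}$ of them. We obtain $a_{j}=O(g^{3}+a_{j+1})$, and so $a_{1}=O(g^{3})$. Finally, \eqref{eq:decomposition} gives
\[
\theta\,\Vert f_{\emptyset}-\AVG(f)\Vert\leq\E|f_{\emptyset}-\AVG(f)|\leq2g+a_{1}.
\]
Thus $\osc(f_{\emptyset})=O(g+g^{3})$.
\end{proof}

\section{Lower bounds for trees}
\label{sec:lower}

Both lower bounds start from Maximum Acyclic Subgraph. Given a loopless digraph $H$ with $m$ arcs, let $\alpha(H)$ be the largest number of arcs in an acyclic subgraph. Add a leaf $z$, and replace each arc $(u,v)$ by the triplet $vz|u$. A tree satisfies this triplet exactly when the last common ancestor of $v$ and $z$ is deeper than that of $u$ and $z$. The satisfied arcs thus form an acyclic subgraph, and every linear order of the vertices is realized by a caterpillar that ends at $z$. So the optimum of the triplet instance is $\alpha(H)$. The same holds for the quartets $vz|uy$ with a further leaf $y$, as one sees by rooting the tree at $y$.

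\begin{proposition}[Optimality of the running time]
\label{prop:eth}
Under the Exponential Time Hypothesis, neither problem of Corollary~\ref{cor:triplets} can be solved in time $2^{o(k)}m^{O(1)}$.
\end{proposition}

\begin{proof}
Under this hypothesis, Vertex Cover cannot be solved in time subexponential in the number of edges \citep{IPZ01}. The reduction of \citet{Karp72} from Vertex Cover to Feedback Arc Set has linear size, so $\alpha(H)\geq t$ cannot be decided in time $2^{o(m)}$. We may assume $\lceil m/3\rceil<t\leq m$. The question is then whether the instance above has optimum at least $m/3+k$, with $k=t-\lceil m/3\rceil\leq m$.
\end{proof}

\begin{proposition}[Necessity of full support]
\label{prop:support}
Suppose that an exchangeable random tree does not have full support. Then there are two phylogenetic symbols with values in $\{0,1\}$ for which it is NP-hard to decide whether some tree has value at least $\AVG(f)+1$, even with nonnegative weights.
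\end{proposition}

\begin{proof}
Let $\tau$ be a tree of probability zero on a tuple $s$ of leaves, and let $I(s)$ be the indicator that the tree induced on $s$ is $\tau$. Use the symbols $1-I(s)$ and $I(s)\cdot(vz|u)$. Given $H$ and $t\geq1$, take $s$ disjoint from the other leaves and set
\[
f=(t-1)\big(1-I(s)\big)+\sum_{(u,v)\in H}I(s)\cdot(vz|u).
\]
Then $\AVG(f)=t-1$, and every tree with $I(s)=0$ has this value. The best tree with $I(s)=1$ has value $\alpha(H)$, since $\tau$ can be joined at the root to an optimal caterpillar. So some tree has value at least $\AVG(f)+1$ if and only if $\alpha(H)\geq t$.
\end{proof}

\section{Discussion and future directions}
\label{sec:discussion}

\noindent{\bf Running time.} The kernel has linearly many variables for every model, but our algorithm for general phylogenetic constraints then enumerates $2^{O(k\log k)}$ trees. We do not know whether $2^{O(k)}$ is achievable for all arities. The constant $c$ is proportional to $\theta$ and is very small, and we have not tried to optimize it.

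\medskip
\noindent{\bf Degenerate random trees.} For some phylogenetic symbols, the biased random trees with the largest mean may all fail to have full support. Theorem~\ref{th:kernel} then concerns only the trees in their support. Proposition~\ref{prop:support} rules out a statement valid for all symbols, but it does not classify the individual symbols.

\medskip
\noindent{\bf Global constraints.} The proof needs two copies of each variable. It does not apply to problems such as Max-Bisection, where the random solution is exchangeable only on a set of fixed size. Cardinality constraints on the Boolean cube are treated by \citet{CZ17}.

\section{Conclusion}

For constraints of bounded arity with finitely many integer values, an instance whose optimum is close to its average reduces to a small core, whatever the exchangeable model. The anchor decomposition finds this core in linear time, and a random cube shows that each variable of the core adds a constant amount to the guaranteed gain. This gives a single proof of linear kernels above average for finite alphabets, orders, trees and point configurations. For phylogenetic CSPs it identifies exactly which exchangeable random trees make all above-average problems admit such a kernel, assuming $\mathrm{P}\neq\mathrm{NP}$.

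\appendix
\section{Proof of Lemma~\ref{lem:cube}}

\begin{proof}[Proof of part 1]
Let $\gamma_{d}=2^{-d(d+1)/2}$. We argue by induction on $d$, the case $d=0$ being trivial. Choose greedily a maximal family $S_{1},\dots,S_{t}$ of pairwise disjoint sets of size $d$ with $\widehat{G}(S_{i})\neq0$.

Suppose that $t\geq N/(2d)$. Draw $x$ uniformly subject to $\chi_{S_{i}}(x)=\operatorname{sign}\widehat{G}(S_{i})$ for all $i$. Then $\E\chi_{S}(x)=0$ unless $S$ is a union of some of the $S_{i}$. The only such unions of size at most $d$ are $\emptyset$ and the $S_{i}$ themselves. Hence
\[
\E\,G(x)=\widehat{G}(\emptyset)+\sum_{i=1}^{t}|\widehat{G}(S_{i})|\geq\widehat{G}(\emptyset)+\frac{N}{2d}\geq\widehat{G}(\emptyset)+\gamma_{d}N.
\]

Otherwise $J=S_{1}\cup\dots\cup S_{t}$ has fewer than $N/2$ elements and meets every monomial of degree $d$. Fix the coordinates in $J$ uniformly at random. The restriction $G'$ has integer coefficients and degree at most $d-1$, and $\E\,\widehat{G'}(\emptyset)=\widehat{G}(\emptyset)$. Let $v\notin J$ be a coordinate on which $G$ depends, and pick $S\ni v$ with $\widehat{G}(S)\neq0$. The coefficient $\widehat{G'}(S\setminus J)$ is a nonzero multilinear polynomial of degree at most $d-1$ in the fixed coordinates. By the Schwartz--Zippel bound on the cube, it is nonzero with probability at least $2^{-(d-1)}$. So $G'$ depends on at least $2^{-d}N$ coordinates in expectation. Applying the induction hypothesis to $G'$ gives an expected gain of at least $\gamma_{d-1}2^{-d}N=\gamma_{d}N$.
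\end{proof}

\begin{proof}[Proof of part 2]
Let $Z=G-\widehat{G}(\emptyset)$. Bonami's inequality states that $\E Z^{4}\leq9^{d}(\E Z^{2})^{2}$ \citep[see][Chapter 9]{ODonnell14}. H\"older's inequality gives $\E Z^{2}\leq(\E|Z|)^{2/3}(\E Z^{4})^{1/3}$. Together they yield $\E|Z|\geq3^{-d}\sqrt{\E Z^{2}}$. Since $\E Z=0$, one has $\max Z\geq\E\max(Z,0)=\E|Z|/2$.
\end{proof}

\end{document}
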